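\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\T}{\ensuremath{(T_t)_{t\geq 0}}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Frequent hypercyclicity in dimension one]{The Frequent Hypercyclicity Criterion is necessary in dimension one}
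\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Frequent Hypercyclicity Criterion for $C_0$-semigroups is necessary, as well as sufficient, for diffusion, birth-and-death and transport semigroups in one space variable, with variable real coefficients, on weighted $L^p$ spaces. For these semigroups frequent hypercyclicity is equivalent to chaos, and both are characterized by the imaginary point spectra of the generator and of its adjoint. The proof combines stationary random solutions, which need not have any moment, with the Beurling--Malliavin multiplier theorem. As applications we find the exact conditions on the weight for birth-and-death, heat and Ornstein-Uhlenbeck semigroups.
\end{abstract}

\maketitle

\section{Introduction}

Since the paper of Desch, Schappacher and Webb \cite{DSW}, the standard way to show that a linear evolution equation is chaotic has been to exhibit many eigenvectors of its generator with eigenvalues on the imaginary axis. This method has been applied to convection-diffusion equations \cite{DSW}, to birth-and-death models with proliferation \cite{AP,BL,BMo}, to Ornstein-Uhlenbeck operators \cite{CM} and to many other equations (see the survey \cite{CLMP} and the recent paper \cite{V}). It gives sufficient conditions. It does not say whether the same equations can have strong recurrence properties for some other reason.

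Let $\T$ be a $C_0$-semigroup on a separable Banach space $X$. It is \emph{hypercyclic} if it has a dense orbit, and \emph{chaotic} if in addition its periodic points are dense. It is \emph{frequently hypercyclic} if there is $f\in X$ such that, for each non-empty open set $U$, the set $\{t\geq0 : T_tf\in U\}$ has positive lower density. This notion is due to Bayart and Grivaux \cite{BG} for operators and to Badea and Grivaux \cite{BaGr} for semigroups. It is equivalent to the frequent hypercyclicity of the operator $T_1$ \cite{CMP,MP}. Mangino and Peris \cite[Section 2]{MP} proved the following \emph{Frequent Hypercyclicity Criterion}, a continuous counterpart of the criterion for operators in \cite{BGE}.

\begin{proposition}\label{crit}
Suppose that there are a dense set $X_0\subseteq X$ and maps $S_t:X_0\to X$, $t>0$, such that, for each $f\in X_0$,
\begin{itemize}
\item[{\rm (a)}] $T_tS_tf=f$ and $T_tS_\tau f=S_{\tau-t}f$ whenever $0<t<\tau$;
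\item[{\rm (b)}] $t\mapsto T_tf$ and $t\mapsto S_tf$ are Pettis integrable on $[0,+\infty[$.
\end{itemize}
Then $\T$ is frequently hypercyclic, and each $T_t$, $t>0$, is chaotic.
\end{proposition}

They deduced that the eigenvector condition of \cite{DSW} also yields frequent hypercyclicity, and they began the search for necessary conditions in the case of translation semigroups. No converse can be expected from general principles. There are frequently hypercyclic operators which are not chaotic \cite{BG2} and chaotic operators which are not frequently hypercyclic \cite{Me}. According to a recent preprint \cite{Z}, a frequently hypercyclic operator on a Hilbert space need not even have an eigenvalue.

The known converses concern shifts. Bayart and Ruzsa \cite{BR} proved that frequent hypercyclicity and chaos coincide for weighted shifts on $\ell^p$. Mangino and Murillo-Arcila \cite{MM} transferred this to translation semigroups on weighted $L^p$ spaces, and Kalmes \cite{K} showed that chaos is equivalent to the criterion for certain weighted composition semigroups. In all these cases the generator is of first order and the semigroup is given by a formula. We know of no earlier characterization for second order generators with general coefficients.

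Our aim is to prove the converse of Proposition \ref{crit} for one-dimensional diffusion and birth-and-death semigroups, with variable coefficients and general weights (Theorem \ref{main}). For them frequent hypercyclicity, chaos and the criterion are the same property, and this property always comes from imaginary eigenvectors. We also answer, by a short independent argument, the question raised at the end of \cite[Section 2]{MP}.

As in \cite{GL,GM}, we begin by producing a stationary random solution from a recurrent orbit. It need not have any moment, so the usual spectral theory of stationary processes (see \cite{BSW}) does not apply. We show in Section \ref{s:stat} that its growth nevertheless satisfies the hypothesis of the Beurling--Malliavin theorem. Multipliers then allow us to localize it in frequency, much as they do in \cite{EN} for a different problem. The second ingredient is that solutions of the eigenvalue equation have only real zeros as functions of the spectral parameter. In Section \ref{s:fields} we derive from this an averaging argument, inspired by \cite{BR}, which produces eigenvectors, and a one-sided modulation argument, which shows that they span. Section \ref{s:proof} completes the proof and Section \ref{s:ex} contains the applications. The results on entire functions that we use are collected in an appendix.

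\section{Frequent Hypercyclicity Criterion in dimension one}

Let $1\leq p<\infty$ and let $X$ be the complex space $L^p(I,\nu)$. Here $\nu$ has a positive density $\rho$ with respect to the Lebesgue measure, or to the counting measure if $I$ is discrete. We identify $X'$ with $L^{p'}(I,\nu)$. We consider the following operators $L$, all with real coefficients.
\begin{itemize}
\item[(T)] \emph{Transport}: $I$ is an interval and $Lf=bf'+cf$, with $b>0$.
\item[(B)] \emph{Birth and death}: $I=\{0,1,2,\dots\}$ and
\[
Lf(n)=b_nf(n-1)+c_nf(n)+q_nf(n+1),\qquad f(-1)=0,
\]
with $b_n\geq0$ and $q_n>0$.
\item[(D1)] \emph{Diffusion with a boundary}: $I=[\alpha,\beta[$ and $Lf=qf''+bf'+cf$, with $q>0$ and a boundary condition $\kappa_1f(\alpha)+\kappa_2f'(\alpha)=0$, where $(\kappa_1,\kappa_2)\in\R^2\setminus\{0\}$.
\item[(D2)] \emph{Diffusion on an open interval}: $I=\,]\alpha,\beta[$, bounded or not, and $Lf=qf''+bf'+cf$, with $q>0$.
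\end{itemize}
In the continuous cases the coefficients, the reciprocal of the leading coefficient, $\rho$ and $1/\rho$ are measurable and bounded on compact subsets of $I$. Let $A$ be the realization of $L$ with domain $\{f\in X: Lf\in X\}$. It is understood that $f\in W^{1,p}_{\rm loc}(I)$ in (T), that $f\in W^{2,p}_{\rm loc}(I)$ in (D1) and (D2), and that $f$ satisfies the boundary condition in (D1).

\begin{definition}
A \emph{one-dimensional semigroup} is a $C_0$-semigroup whose generator is such an operator $A$. In case (D2) we also require that the semigroup be positive or that $c$ be bounded above.
\end{definition}

Recall that $D\subseteq\N$ has positive upper Banach density if it occupies a fixed positive proportion of arbitrarily long intervals.

\begin{theorem}\label{main}
For a one-dimensional semigroup $\T$ the following conditions are equivalent:
\begin{itemize}
\item[{\rm (i)}] $\T$ satisfies the Frequent Hypercyclicity Criterion;
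\item[{\rm (ii)}] $\T$ is frequently hypercyclic;
\item[{\rm (iii)}] $\T$ is chaotic;
\item[{\rm (iv)}] every operator $T_t$, $t>0$, is chaotic;
\item[{\rm (v)}] $\T$ is hypercyclic and has an invariant Borel probability measure with full support;
\item[{\rm (vi)}] the adjoint $A'$ has no eigenvalue in $i\R$, and the eigenvectors of $A$ with eigenvalues in $i\R$ span a dense subspace of $X$;
\item[{\rm (vii)}] $A'$ has no eigenvalue in $i\R$, and for each non-empty open $U\subseteq X$ there is $v\in X$ such that $\{n\in\N: T_nv\in U\}$ has positive upper Banach density.
\end{itemize}
\end{theorem}

Most implications hold for every semigroup. By Proposition \ref{crit}, (i) implies (ii) and (iv), and clearly (iv) implies (iii). If (iii) holds, a convex combination of the uniform measures on a dense sequence of periodic orbits gives (v). The adjoint of the generator of a hypercyclic semigroup has no eigenvalues \cite{DSW}. Hence (v) implies (vii) by Birkhoff's theorem, and (ii) implies (vii) because $T_1$ is frequently hypercyclic. A finite sum of eigenvectors with imaginary eigenvalues has an almost periodic orbit, so (vi) implies (vii). It remains to prove that (vii) implies (i) and (vi). This is done in Sections \ref{s:stat}--\ref{s:proof}.

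\begin{remark}
Condition (vii) holds if $T_1$ is only upper frequently hypercyclic or reiteratively hypercyclic. On the other hand, (i) gives a strongly mixing measure with full support \cite{MuP}. So these properties may be added to the list. The restriction to $L^p$ spaces matters: the analogous statement fails for weighted shifts on $c_0$ \cite{BG2}.
\end{remark}

We end this section with the question from \cite{MP}. The hypothesis below is the criterion for operators of \cite{BGE}.

\begin{proposition}
Let $\T$ be a $C_0$-semigroup on a separable Banach space $X$ and let $t_0>0$. Suppose that there are a dense set $X_0$ and a map $S:X_0\to X_0$ such that, for $f\in X_0$, we have $T_{t_0}Sf=f$ and the series $\sum_nT_{nt_0}f$ and $\sum_nS^nf$ converge unconditionally. Then $\T$ satisfies the Frequent Hypercyclicity Criterion.
\end{proposition}

\begin{proof}
We may take $t_0=1$. The vector $S_tf=T_{n-t}S^nf$ does not depend on the integer $n\geq t$, and condition (a) of Proposition \ref{crit} holds. Each of the two orbits in (b) is made of pieces $\tau\mapsto T_\tau f_n$, $0\leq\tau\leq1$, where $\sum_nf_n$ converges unconditionally. For a finite set $D$ of indices and measurable sets $E_n\subseteq[0,1]$,
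\[
\Big\|\sum_{n\in D}\int_{E_n}T_\tau f_n\,d\tau\Big\|\leq\sup_{\tau\leq1}\norm{T_\tau}\cdot\max_{D'\subseteq D}\Big\|\sum_{n\in D'}f_n\Big\|.
\]
So $\sum_n\int_{E_n}T_\tau f_n\,d\tau$ converges unconditionally for every choice of the sets $E_n$. This gives the integrability of the orbits against each functional, and it provides their Pettis integrals over all measurable sets.
\end{proof}

\section{Stationary solutions}\label{s:stat}

From now on $\T$ is a one-dimensional semigroup. Fix $o\in I$, with $o=0$ in (B) and $o=\alpha$ in (D1). Put $r=2$ in (D2) and $r=1$ otherwise. The Cauchy data $\Gamma f\in\C^r$ are $f(o)$ in (T) and (B), and $(f(o),f'(o))$ in (D2). In (D1) they are defined by $(f(o),f'(o))=\Gamma f\cdot(\kappa_2,-\kappa_1)$.

Let $\Theta(x,z)$ be the row vector such that $\Theta(\cdot,z)\xi$ is the solution of $Lf=zf$ with Cauchy data $\xi\in\C^r$. Let $Kf$ be the solution of $Lv=f$ with zero initial values at $o$. Then $K$ is a Volterra operator: it has spectral radius zero on $C(Q)$ for every compact interval $Q$ of $I$ containing $o$. Moreover
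\begin{equation}\label{volt}
\Theta(\cdot,z)=\sum_{n\geq0}z^nK^n\Theta(\cdot,0),\qquad f=\Theta(\cdot,0)\Gamma f+KLf\quad(f\in D(A)).
\end{equation}
We write $\Theta_x$ for the entire function $\Theta(x,\cdot)$, and similarly for other functions of $x$ and $z$.

Let $R=(\lambda_0-A)^{-1}$, where $\lambda_0$ exceeds the growth bound of $\T$. By the closed graph theorem $\Gamma R$ is continuous, and $R$ is continuous from $X$ into $C(I)$, and into $C^1(I)$ in the diffusion cases. In all cases $R^2$ maps bounded sets onto locally uniformly Lipschitz families. For $v\in X$ put
\begin{equation}\label{orbit}
u(t,\cdot)=R^2T_tv,\qquad g(t)=\Gamma u(t,\cdot),\qquad N_n=1+\norm{T_nv}.
\end{equation}
There are constants $C_0$ and $C_Q$ ($Q\subseteq I$ compact), independent of $v$, such that for $n\leq t\leq n+1$
\begin{equation}\label{bounds}
N_{n+1}\leq C_0N_n,\quad \norm{u(t,\cdot)}+|g(t)|\leq C_0N_n,\quad \sup_Q|u(t,\cdot)|\leq C_QN_n.
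\end{equation}
By \eqref{volt}, for compactly supported $C^1$ functions $k$,
\begin{equation}\label{weak}
\int k(t)u(t,\cdot)\,dt=\Theta(\cdot,0)\int k(t)g(t)\,dt-K\int k'(t)u(t,\cdot)\,dt.
\end{equation}

Let $\Omega$ be the set of all triples $\omega=(u,g,N)$ in $C(\R\times I)\times C(\R,\C^r)\times[1,\infty[^{\Z}$ that satisfy \eqref{bounds} and \eqref{weak} on the whole time axis. With locally uniform convergence it is a Polish space. Let $\sigma:\Omega\to\Omega$ be the shift $t\mapsto t+1$. A \emph{stationary solution} is an ergodic $\sigma$-invariant probability measure $\PP$ on $\Omega$.

\begin{lemma}\label{corr}
Assume {\rm (vii)}. There is a constant $C$ with the following property. For all $f\in X$ and $\eps>0$ there is a stationary solution such that, with positive probability,
\[
\norm{u(\tau,\cdot)-T_\tau R^2f}\leq C\eps\qquad(0\leq\tau\leq1).
\]
\end{lemma}

\begin{proof}
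For $v\in X$ let $\pi(v)=(u|_{[0,1]\times I},g|_{[0,1]},N_0)$, as given by \eqref{orbit}. Let $E$ be the closure of $\pi(X)$ in $C([0,1]\times I)\times C([0,1],\C^r)\times[1,\infty[$. Since $\partial_tu=R(\lambda_0R-1)T_tv$, the Arzel\`a--Ascoli theorem shows that the subsets $\{N_0\leq n\}$ of $E$ are compact. Adding a point $\infty$, at which $N_0=\infty$, we get a compact metrizable space $\widehat E$. The closure $B$ of $\{\pi(v):\norm{v-f}<\eps\}$ is a compact subset of $E$. By Fatou's lemma its points satisfy the required inequality, with $C=\norm{R}^2\sup_{\tau\leq1}\norm{T_\tau}$.

Choose $v$ such that $\{n:\norm{T_nv-f}<\eps\}$ has positive upper Banach density. Define $\xi\in\widehat E^{\Z}$ by $\xi_n=\pi(T_nv)$ for $n\geq0$ and $\xi_n=\infty$ for $n<0$. Average the Dirac masses at the shifts of $\xi$ over suitable long intervals, pass to a limit, and take an ergodic component. We get an ergodic measure on the orbit closure of $\xi$ for which the zeroth coordinate belongs to $B$ with positive probability.

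On this orbit closure $N_{n+1}\leq C_0N_n$. Hence, by ergodicity, almost surely all the $N_n$ are finite. A point with this property is a limit of shifts of $\xi$ by amounts tending to $+\infty$. So its coordinates fit together to form an element of $\Omega$.
\end{proof}

We now attach test functions to each $\omega\in\Omega$. Put $W(t)=N_{\lfloor t\rfloor}\geq1$. For an entire function $k$, for $y,t\in\R$ and for $a>0$ let
\[
[k]_{y,a}(t)=\sup_{\zeta\in\C}|e^{iy\zeta}k(t+\zeta)|e^{-a|\zeta|},\qquad
\norm{k}_{y,a}=\sup_{t\in\R}\,(1+t^2)W(t)[k]_{y,a}(t).
\]
Let $\K_{y,a}=\K_{y,a}(\omega)$ be the space of those $k$ with $\norm{k}_{y,a}<\infty$. Directly from the definition, for real $\tau$,
\begin{equation}\label{elem}
[k(\cdot+\tau)]_{y,a}\leq e^{a|\tau|}[k]_{y,a},\qquad [k\chi]_{y,a+a'}\leq[k]_{y,a}[\chi]_{0,a'},
\end{equation}
and $\K_{y',a}\subseteq\K_{y,a+|y-y'|}$. In particular $\K_{y,a}$ is translation invariant. By the Paley--Wiener theorem, the transform $\tilde k(y')=\int k(t)e^{iy't}dt$ of $k\in\K_{y,a}$ is supported in $[y-a,y+a]$.

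Let $F$ be holomorphic and bounded on the disc $|z-iy|<2a$. Writing $k=e^{-iyt}k_0$, we define
\[
F\cdot k=e^{-iyt}\sum_{n\geq0}\frac{F^{(n)}(iy)}{n!}(-1)^nk_0^{(n)}.
\]
Cauchy's estimate on circles of radius $n/a$ gives $[k_0^{(n)}]_{0,a}\leq e\sqrt n\,a^n[k_0]_{0,a}$ for $n\geq1$. Also $|F^{(n)}(iy)|/n!\leq(2a)^{-n}\sup|F|$. Therefore
\begin{equation}\label{calc}
[F\cdot k]_{y,a}\leq5\sup|F|\,[k]_{y,a},\qquad (F\cdot k)^\sim(y')=F(iy')\tilde k(y').
\end{equation}
It follows that $(FG)\cdot k=F\cdot(G\cdot k)$, that $z\cdot k=-k'$, and that $e^{mz}\cdot k=k(\cdot-m)$ for real $m$.

We write $\pair kf=\int k(t)f(t)\,dt$. For a row vector $V=(V_j)_{j\leq r}$ of functions $F$ as above, we give a meaning to the formal product $Vg$ by setting
\[
\pair k{Vg}=\sum_j\pair{V_j\cdot k}{g_j}.
\]
Then $\pair{F\cdot k}{Vg}=\pair k{FVg}$, and
\begin{equation}\label{Vg}
|\pair k{Vg}|\leq C\sup|V|\int[k]_{y,a}(t)W(t)\,dt\leq\pi C\sup|V|\,\norm k_{y,a},
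\end{equation}
with $C$ independent of $\omega$. By Fubini's theorem, this functional commutes with integrals $k=\int k_\tau\,d\tau$ such that $\iint[k_\tau]_{y,a}W\,dt\,d\tau<\infty$. We use this without further comment.

\begin{lemma}\label{repr}
Let $\omega\in\Omega$. There is $U\in X$ such that, for all $x\in I$ and $k\in\K_{y,a}$,
\[
\pair k{u(\cdot,x)}=\pair k{\Theta_xg},\qquad |\pair k{u(\cdot,x)}|\leq\norm k_{y,a}U(x).
\]
\end{lemma}

\begin{proof}
The function $U(x)=\int|u(t,x)|\,((1+t^2)W(t))^{-1}dt$ gives the inequality, and it belongs to $X$ by \eqref{bounds} and Minkowski's inequality. By truncation, \eqref{weak} holds for $k\in\K_{y,a}$. Iterating it, we get
\[
\int k(t)u(t,\cdot)\,dt=\sum_{n<j}K^n\Theta(\cdot,0)\pair{z^n\cdot k}g+K^j\int(z^j\cdot k)(t)u(t,\cdot)\,dt.
\]
By \eqref{calc}, $\norm{z^j\cdot k}_{y,a}$ grows at most geometrically. As $K$ has spectral radius zero on compact intervals, the last term tends to zero. Now use \eqref{volt}.
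\end{proof}

Fix a stationary solution $\PP$. The next lemma shows that test functions exist, although no integrability of $N_0$ is known.

\begin{lemma}\label{mult}
Almost surely, for every $a>0$ there is $\chi\in\K_{0,a}$ with $\int\chi=1$.
\end{lemma}

\begin{proof}
By Birkhoff's theorem, for a large constant $N^*$ the set $\{n\in\Z:N_n\leq N^*\}$ has almost surely a positive density in both directions. Its gap around $n$ is then $o(|n|)$. Since $N_{n+1}\leq C_0N_n$, we get $\log W(t)=o(|t|)$. Hence, for $0<\eps<1$,
\[
\Lambda_0(t)=\sup_{\tau\in\R}\big(2\log W(\tau)-\eps|t-\tau|\big)
\]
is finite, non-negative and $\eps$-Lipschitz. The variables $\Lambda_0(n)$, $n\in\Z$, are identically distributed, so
\[
\EE\sum_{n\neq0}\frac{\Lambda_0(n)}{n^2}\mathbf 1_{\{\Lambda_0(n)\leq|n|\}}
=\EE\Big(\Lambda_0(0)\sum_{n\neq0,\ |n|\geq\Lambda_0(0)}\frac1{n^2}\Big)\leq4.
\]
As $\Lambda_0(n)\leq|n|$ for large $|n|$, we obtain $\int\Lambda_0(t)(1+t^2)^{-1}dt<\infty$ almost surely.

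The function $\Lambda(t)=\Lambda_0(t)+4\log(4/\eps+|t|)$ is $2\eps$-Lipschitz, and $e^{\Lambda/2}\geq(1+t^2)W$. Theorem \ref{BM} gives an entire function $f\neq0$ of exponential type at most $\eps$ with $|f|\leq e^{-\Lambda}$ on $\R$. Let $t\in\R$ and $\zeta\in\C\setminus\R$. The Poisson measure of $t+\zeta$ gives mass $1/2$ to the interval with centre $t+\re\zeta$ and radius $|\im\zeta|$. On that interval $\Lambda\geq\Lambda(t)-2\eps|\re\zeta|-2\eps|\im\zeta|$, and $\Lambda\geq0$ everywhere. By \eqref{poisson} and continuity,
\[
\log|f(t+\zeta)|\leq3\eps|\zeta|-\Lambda(t)/2\qquad(\zeta\in\C).
\]
Thus $f\in\K_{0,3\eps}$, and a multiple of $f(t)\overline{f(\bar t)}$ is an element of $\K_{0,6\eps}$ with integral $1$. Let $\eps$ run through a sequence tending to $0$.
\end{proof}

\begin{definition}
Let $h$ be either a product $Vg$, with $V$ holomorphic near $iy$, or the process $H(t)=\ell(u(t,\cdot))$, with $\ell\in X'$. We say that $h$ \emph{vanishes at} $y\in\R$ if there is $a>0$ such that, almost surely, $\pair kh=0$ for all $k\in\K_{y,a}$.
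\end{definition}

If $Vg$ vanishes at $y$, then so does $FVg$ for every $F$ holomorphic near $iy$. The counting of zeros at the end of the next proof goes back to Shkarin \cite{Sh}.

\begin{lemma}\label{finite}
Suppose that $H(t)=\ell(u(t,\cdot))$ vanishes at every point outside a finite set $\Sigma\subset\R$. Then, almost surely, $H$ coincides almost everywhere with a linear combination of the functions $e^{iyt}$, $y\in\Sigma$.
\end{lemma}

\begin{proof}
We have $\K_{y',a/2}\subseteq\K_{y,a}$ for $|y-y'|\leq a/2$. Covering $\R\setminus\Sigma$ by countably many intervals, we see that the following holds almost surely: for each compact $Q\subseteq\R\setminus\Sigma$ there is $a'>0$ such that $H$ annihilates $\K_{y',a'}$ for all $y'\in Q$.

Let $\chi\in\K_{0,a}$ and $\operatorname{dist}(y,\Sigma)>a$. Take $a'$ for $Q=[y-a,y+a]$, and $\chi_1\in\K_{0,a'}$ with integral $1$. Then $\int\chi_1(t-\tau)e^{-iy't}H(t)\,dt=0$ for $y'\in Q$ and $\tau\in\R$. Since $\chi(t)e^{-iyt}$ is a superposition of the functions $e^{-iy't}$, $y'\in Q$, we get
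\[
\int\chi_1(t-\tau)\chi(t)e^{-iyt}H(t)\,dt=0.
\]
Integrating in $\tau$, we find that the Fourier transform of $\chi H\in L^1(\R)$ is supported in $\Sigma+[-a,a]$. For small $a$ this gives
\[
\chi H=\sum_{y\in\Sigma}e^{iyt}h_{y,\chi}\quad\text{a.e.},
\]
where the $h_{y,\chi}$ are entire functions in $L^2(\R)$ with spectrum in $[-a,a]$.

For two multipliers $\chi,\chi_2\in\K_{0,a}$, comparison of spectra shows that $\chi_2h_{y,\chi}=\chi h_{y,\chi_2}$. Hence $h_y=h_{y,\chi}/\chi$ does not depend on $\chi\neq0$. It is entire, because $\chi$ can be replaced by its translates. Its exponential type is at most $12a$ (see the appendix), and $a$ is arbitrarily small. So $H$ coincides a.e.\ with $\widetilde H=\sum_ye^{iyt}h_y$, where the $h_y$ are entire of exponential type zero.

Choose polynomials $p_n$ tending uniformly to $1$ on a small disc around $iy$, and to $0$ on small discs around the other points of $i\Sigma$. The estimate in \eqref{calc} gives $e^{iyt}h_y=\lim_np_n(d/dt)\widetilde H$. Therefore $h_y$ depends measurably on $\omega$, and $|h_y|^2$ is stationary under integer shifts. On $\R$ it agrees with an entire function of type zero.

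If $|h_y|^2$ were not almost surely constant in $t$, there would be a rational number $\kappa$ such that, with positive probability, $|h_y|^2$ is non-constant and takes the value $\kappa$ on $[0,1[$. By Birkhoff's theorem, $|h_y|^2-\kappa$ would have real zeros of positive density. This is impossible for a non-zero function of type zero. So $h_y$ is bounded on $\R$, and hence constant.
\end{proof}

\section{Fields with real zeros}\label{s:fields}

Let $\C_+$ be the upper half-plane. We denote by $\mathcal P$ the class of entire functions
\[
P(z)=Ce^{\gamma z}z^n\prod_j(1-z/\lambda_j),\qquad C\neq0,\quad\gamma,\lambda_j\in\R,\quad\sum_j|\lambda_j|^{-1}<\infty.
\]

\begin{definition}
Let $J\subseteq I$ be measurable and $s=\pm1$. A \emph{field of sign} $s$ on $J$ is a function
\[
\Psi(x,z)=B_x(z)P_x(z)^s\qquad(x\in J,\ z\in\C_+),
\]
where $P_x\in\mathcal P$, and $B_x$ is either $1$ or a holomorphic function on $\C_+$ whose imaginary part never vanishes. Both factors are measurable in $x$. The field is \emph{semibounded} if $\gamma=0$ for every $P_x$, and the zeros of all the $P_x$ have a common upper bound.
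\end{definition}

By the Schwarz--Pick lemma, $|B_x'(z)/B_x(z)|\leq1/\im z$. So $|B_x(z)/B_x(z')|$ is bounded, uniformly in $x$, when $z$ and $z'$ stay in a compact subset of $\C_+$. Also $|P_x(iy)|$ is non-decreasing in $y>0$. Hence the set of $y>0$ with $\Psi(\cdot,iy)\in L^p(J,\nu)$ is an initial segment of $]0,\infty[$ if $s=1$, and a final segment if $s=-1$.

\begin{lemma}\label{zeros}
Let $\Psi$ be a field of sign $s$ on $J$, and let $0<\eps\leq y/16$. There are $\delta,C>0$ and a measurable function $m:J\to\Z$ such that, for $x\in J$ and $|z-iy|\leq\delta$:
\begin{itemize}
\item[{\rm (a)}] $C^{-1}|\Psi_x(i(y-s\eps))|\leq|e^{-m(x)z}\Psi_x(z)|\leq C|\Psi_x(i(y+s\eps))|$;
\item[{\rm (b)}] $|\Psi_x(z-is\eta)|\leq C|\Psi_x(z)|$ for $0\leq\eta\leq\delta$;
\item[{\rm (c)}] if $\Psi$ is semibounded and $s\re z\leq0$, then $|\Psi_x(z)|\leq C|\Psi_x(i(y+s\eps))|$.
\end{itemize}
\end{lemma}

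\begin{proof}
The factor $B_x$ only affects the constants. Let $P=P_x$ and put
\[
S=\sum_\lambda\frac1{\lambda^2+y^2},\qquad\mu=\gamma-\sum_\lambda\frac\lambda{\lambda^2+y^2},
\]
where $\lambda$ runs over all zeros of $P$, with multiplicity. Then $(\log P)'(iy)=\mu-iyS$, and $|(\log P)''(z)|\leq4S$ for $|z-iy|\leq y/2$. So, for $z$ and $z'$ within $y/16$ of $iy$,
\[
\Big|\log\Big|\frac{P(z)}{P(z')}\Big|-\mu\re(z-z')-yS\im(z-z')\Big|\leq\frac{yS}4|z-z'|.
\]
Let $\delta\leq\eps/3$. Taking $z'=z-is\eta$ we get (b). Taking $z'=i(y\pm\eps)$ we get
\[
e^{y\eps S/3}|P(i(y-\eps))|\leq|e^{-\mu z}P(z)|\leq e^{-y\eps S/3}|P(i(y+\eps))|.
\]
This gives (a) with $m(x)=s\lfloor\mu\rfloor$. If $\gamma=0$ and the zeros are at most $\lambda^*$, where $\lambda^*>0$, then $\mu\geq-\lambda^*S$. So $s\mu\re z\leq\lambda^*\delta S$ when $s\re z\leq0$, and (c) follows once $\lambda^*\delta\leq y\eps/3$.
\end{proof}

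In the next two lemmas a stationary solution is fixed. The first says that it has no frequencies at which the corresponding eigenfunction fails to be in $L^p$.

\begin{lemma}\label{aver}
Let $\Psi$ be a field of sign $s$ on $J$ and let $y>0$. Let $V$ and $V_x$, $x\in J$, be uniformly bounded holomorphic row vectors on a disc $\Delta$ centred at $iy$, with $V_x$ measurable in $x$. Assume that:
\begin{itemize}
\item[{\rm (a)}] for some $a_0>0$, almost surely, $\pair k{u(\cdot,x)}=\pair k{\Psi_xV_xg}$ for all $x\in J$ and $k\in\K_{y,a_0}$;
\item[{\rm (b)}] for some $0<\eps\leq y/16$, the function $\Psi(\cdot,i(y-s\eps))$ is not $p$-integrable on any of the sets $J_\eta=\{x\in J:\sup_\Delta|V_x-V|<\eta\}$, $\eta>0$.
\end{itemize}
Then $Vg$ vanishes at $y$.
\end{lemma}

\begin{proof}
Take $\delta$ and $m$ from Lemma \ref{zeros}. Choose $a>0$ such that $4a$ is smaller than $\delta$, $a_0$ and the radius of $\Delta$. Let $G_n$ be the set of $\omega$ for which some $k\in\K_{y,a}(\omega)$ satisfies $\norm k_{y,a}\leq n$ and $|\pair k{Vg}|\geq2$. By Montel's theorem and dominated convergence, $G_n$ is closed. The union of the $G_n$ is $\sigma$-invariant.

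Suppose that the conclusion fails. Then this union has probability $1$, and we can fix $n$ with $\PP(G_n)\geq3/4$. By \eqref{Vg} there is $\eta>0$ such that, for all $\omega\in G_n$ and $x\in J_\eta$, the same $k$ satisfies $|\pair k{V_xg}|\geq1$.

Fix $\omega$ for which (a) and Lemma \ref{mult} hold, and $\chi\in\K_{0,a}(\omega)$ with integral $1$. The constants $C_1,C_2,C_3,\tau_0$ below depend on $\omega$ but not on $x$. Let $x\in J_\eta$ be such that $\omega'=\sigma^{m(x)}\omega\in G_n$, and write $g^*=g(\cdot+m(x))$. Take $k\in\K_{y,a}(\omega')$, of norm at most $n$, with $|\pair k{V_xg^*}|\geq1$. Put $k_\tau=k\,\chi(\cdot-\tau)$, so that $k=\int k_\tau\,d\tau$. By \eqref{elem}, and by \eqref{Vg} at the point $\omega'$,
\[
|\pair{k_\tau}{V_xg^*}|\leq\int\frac{C_1\,dt}{(1+t^2)(1+(t-\tau)^2)}=\frac{2\pi C_1}{4+\tau^2}.
\]
Choose $\tau_0$ so that the integral of the right side over $|\tau|>\tau_0$ is at most $1/2$. Then $|\pair{k_\tau}{V_xg^*}|\geq1/(4\tau_0)$ for some $|\tau|\leq\tau_0$.

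Since $[k]_{y,a}\leq n$, it follows from \eqref{elem} that this $k_\tau$ also belongs to $\K_{y,2a}(\omega)$, with norm at most $ne^{a\tau_0}\norm\chi_{0,a}$. By (a),
\[
\pair{k_\tau}{V_xg^*}=\pair{k_\tau}{e^{m(x)z}V_xg}=\pair{(e^{m(x)z}/\Psi_x)\cdot k_\tau}{u(\cdot,x)}.
\]
By \eqref{calc} and Lemmas \ref{repr} and \ref{zeros}(a), the modulus of the last term is at most $C_2U(x)/|\Psi_x(i(y-s\eps))|$. Hence $|\Psi_x(i(y-s\eps))|\leq C_3U(x)$.

Since $U\in X$, we have shown that
\[
Z(\omega)=\int_{J_\eta}\mathbf 1_{G_n}(\sigma^{m(x)}\omega)\,|\Psi_x(i(y-s\eps))|^p\,d\nu(x)
\]
is almost surely finite. Choose $Z_0$ with $\PP(Z\leq Z_0)\geq1/2$. For every $x$, the event $\{Z\leq Z_0\}\cap\sigma^{-m(x)}G_n$ has probability at least $1/4$. Therefore
\[
\frac14\int_{J_\eta}|\Psi_x(i(y-s\eps))|^p\,d\nu(x)\leq\EE(Z\mathbf 1_{\{Z\leq Z_0\}})\leq Z_0,
\]
which contradicts (b).
\end{proof}

Let $h=Vg$, with $V$ holomorphic near $iy$. We say that $\Psi h$ is \emph{dominated on} $J$ if there is $a_0>0$ such that, almost surely, some $U_1\in L^p(J,\nu)$ satisfies
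\[
|\pair k{\Psi_xh}|\leq\norm k_{y,a_0}U_1(x)\qquad(x\in J,\ k\in\K_{y,a_0}).
\]
The second lemma allows us to integrate in $x$ inside the bracket. This does not follow from Fubini's theorem, because the shifts $m(x)$ may be unbounded and $k$ is not adapted to the shifted paths.

\begin{lemma}\label{modul}
Let $\Psi$ be a field on $J$ such that $\Psi(\cdot,iy')\in L^p(J,\nu)$ for $y'$ near $y>0$, and let $\Psi h$ be dominated on $J$. Let $\ell\in X'$, and suppose that a function $F$, holomorphic near $iy$, satisfies
\[
F(iy')=\int_J\ell(x)\Psi(x,iy')\,d\nu(x)\qquad\text{for $y'$ near $y$}.
\]
Then there is $a>0$ such that, almost surely,
\[
\int_J\ell(x)\pair k{\Psi_xh}\,d\nu(x)=\pair k{Fh}\qquad(k\in\K_{y,a}).
\]
\end{lemma}

\begin{proof}
Let $s$ be the sign of $\Psi$. Apply Lemma \ref{zeros} with $\eps$ so small that $\Psi(\cdot,i(y+s\eps))\in L^p(J,\nu)$. Take $a$ with $4a<\min(\delta,a_0)$, and such that $F$ and $V$ are bounded, and the formula for $F$ is valid, within distance $4a$ of $iy$. Fix a typical $\omega$ and $k\in\K_{y,a}$. For $0\leq\eta\leq a$ put $e_\eta(t)=e^{-is\eta t}$ and
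\[
D(\eta)=\int_J\ell(x)\pair{e_\eta(\Psi_x\cdot k)}h\,d\nu(x)-\pair{e_\eta(F\cdot k)}h.
\]
We must prove that $D(0)=0$. Comparing transforms, we see that
\[
e_\eta(\Psi_x\cdot k)=\Psi_x\cdot\big(Q_{x,\eta}\cdot(e_\eta k)\big),\qquad Q_{x,\eta}(z)=\Psi_x(z-is\eta)/\Psi_x(z).
\]
By Lemma \ref{zeros}(b), the functions $Q_{x,\eta}\cdot(e_\eta k)$ are bounded in $\K_{y,2a}$, uniformly in $x$ and $\eta$. So the integrand in $D(\eta)$ is at most a constant times $|\ell|U_1$, and $D$ is continuous on $[0,a]$.

Let $0<a'<a/2$. Multiplying a non-zero element of $\K_{0,a'}$ by $e_{a'}$, we get $\chi\in\K_{0,a}$ of the form
\[
\chi=\int_0^{2a'}\phi(\eta)e_\eta\,d\eta,
\]
with $\phi$ continuous and not identically zero. The function $G(y')=(2\pi)^{-1}\pair{\chi e^{-iy't}}h$ is bounded on $[y-a,y+a]$, by \eqref{Vg}. By Fourier inversion, $\pair{\chi k_1}h=\int\tilde k_1G\,dy'$ for every $k_1\in\K_{y,a}$. We apply this to $k_1=\Psi_x\cdot k$ and to $k_1=F\cdot k$. Fubini's theorem, which is justified by Lemma \ref{zeros}(a), now gives
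\[
\int_0^{2a'}\phi D\,d\eta=\int\tilde k(y')G(y')\Big(\int_J\ell(x)\Psi(x,iy')\,d\nu(x)-F(iy')\Big)dy'=0.
\]
The same holds for each translate of $\chi$, that is, with $\phi(\eta)e^{i\eta\tau}$ in place of $\phi(\eta)$. Hence $\phi D=0$, and $D$ has a zero in $[0,2a']$. As $a'$ is arbitrarily small, $D(0)=0$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s:proof}

We assume (vii), and we prove (vi) and (i).

\subsection*{Step 1: the eigenvector fields}
In the diffusion cases put $w(x)=\exp\int_o^xb/q$. If $v\neq0$ solves $Lv=zv$ and $z\in\C_+$, its \emph{flux} $\im(w\bar vv')$ has derivative $(\im z)(w/q)|v|^2$. So the flux is strictly increasing.

\emph{The cases with $r=1$.} Here $\Theta$ is a field of sign $1$ on $I$, with the point $\alpha$ removed in (D1). Indeed, in (T) we have $\Theta(x,z)=\exp\int_o^x(z-c)/b$. In (B),
\begin{equation}\label{det}
\Theta(n,z)=\frac{\det(z-L_n)}{q_0\cdots q_{n-1}},
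\end{equation}
where $L_n$ is the upper left $n\times n$ corner of $L$. This matrix has the same characteristic polynomial as the real symmetric one with off-diagonal entries $\sqrt{q_jb_{j+1}}$. In (D1) the function $\Theta_x$ has order at most $1/2$. For $x>\alpha$ it has no non-real zeros, because the flux vanishes at $\alpha$. So $\Theta_x\in\mathcal P$ by Hadamard's theorem. We put
\[
y_0=\sup\{y>0:\Theta(\cdot,iy)\in X\},\qquad\J=\,]0,y_0[.
\]
Here and below $\sup\emptyset=0$ and $\inf\emptyset=\infty$.

\emph{The case} (D2). We follow Weyl's classical construction \cite[Chapter 9]{CL}, with a particular choice of the limit points. Write $\Theta=(\varphi,\theta)$, $I^+=\,]o,\beta[$ and $I^-=\,]\alpha,o[$. As above, $\theta_x\in\mathcal P$, with $\gamma=0$, for $x\neq o$.

The zeros of $\theta_x$ are the Dirichlet eigenvalues of $L$ on the interval between $o$ and $x$. They are at most $\sup c$. If the semigroup is positive, they are smaller than $\lambda_0$. To see this, let $\lambda$ be the largest one, with positive eigenfunction $e$, and let $v=Rf\geq0$ with $f>0$. Green's formula on that interval gives
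\[
0<\int fe\,\frac wq\leq(\lambda_0-\lambda)\int ve\,\frac wq.
\]
So $\theta$ is a semibounded field of sign $1$ on $I^+$ and on $I^-$. Put
\[
y^\pm=\sup\{y>0:\theta(\cdot,iy)\in L^p(I^\pm,\nu)\}.
\]

For $x\neq o$ let $M_x=-\varphi_x/\theta_x$ on $\C_+$. The solution $\varphi+M_x\theta$ vanishes at $x$ and has flux $\im M_x$ at $o$. So $\im M_x<0$ for $x\in I^+$ and $\im M_x>0$ for $x\in I^-$. Fix $x_1\in I^+$. For $x\geq x_1$,
\[
\im z\int_o^{x_1}\frac wq\,|\varphi+M_x\theta|^2\leq|M_x(z)|.
\]
As $\varphi$ and $\theta$ are linearly independent, the $M_x$, $x\geq x_1$, are uniformly bounded on compact subsets of $\C_+$. Their closure $\mathcal M$ for locally uniform convergence is therefore compact.

For $y>y^+$, let $\mathcal M_y$ be the set of $M\in\mathcal M$ such that $\theta(\cdot,iy)$ is not $p$-integrable on $\{x\geq x_1:M_x\in\mathcal U\}$ for any neighbourhood $\mathcal U$ of $M$. These sets are closed and increase with $y$, and they are non-empty by compactness. If $y^+<\infty$, we choose $M^+$ in their intersection. Since $\theta(\cdot,iy)$ is $p$-integrable on compact sets, $M^+=\lim_jM_{x_j}$ for some sequence $x_j\to\beta$. If $y^+=\infty$, we let $M^+$ be any limit of this kind. We define $M^-$ in the same way at $\alpha$, and put
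\[
\psi^\pm=\varphi+M^\pm\theta=(M^\pm-M_x)\theta.
\]

The flux of $\psi^+$ is non-positive on $I$, by passage to the limit, and so it is strictly negative. Similarly the flux of $\psi^-$ is strictly positive. In particular $\im M^+<0<\im M^-$. The second formula for $\psi^+$ shows that it is a semibounded field of sign $1$ on $I^-$. The Wronskian identity gives
\[
\frac1{\theta\psi^+}=\frac{w\theta'}\theta-\frac{w(\psi^+)'}{\psi^+},
\]
and the right side has positive imaginary part on $I^+$. So $\psi^+=(\theta\psi^+)\theta^{-1}$ is a semibounded field of sign $-1$ on $I^+$. Symmetrically, $\psi^-$ is a semibounded field of sign $1$ on $I^+$ and of sign $-1$ on $I^-$.

For $z$ in a compact subset of $\C_+$, the functions $\psi^\pm(x,z)$ are bounded for $x$ near $o$, and
\begin{equation}\label{comp}
|\psi^\pm(x,z)|\leq C|\theta(x,z)|\quad\text{for $x$ away from $o$.}
\end{equation}
Put
\[
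y_*^\pm=\inf\{y>0:\psi^\pm(\cdot,iy)\in L^p(I^\pm,\nu)\},\qquad\J^+=\,]y_*^+,y^-[,\qquad\J^-=\,]y_*^-,y^+[.
\]
These intervals may be empty. By \eqref{comp}, $\psi^\pm(\cdot,iy)\in X$ for $y\in\J^\pm$, and $y^\pm>0$ implies $y_*^\pm=0$.

In all cases, let $Y$ be the closed span of the functions $\Theta(\cdot,iy)$, $y\in\J$ (respectively $\psi^\pm(\cdot,iy)$, $y\in\J^\pm$), and of their complex conjugates. These functions are eigenvectors of $A$ with imaginary eigenvalues. Let $\Sigma$ consist of $0$, of the finite numbers among $y_0$ (respectively $y^\pm$, $y_*^\pm$), and of their negatives.

\subsection*{Step 2: functionals that annihilate $Y$}
Let $\ell\in X'$ annihilate $Y$. We claim that, for every stationary solution, $H(t)=\ell(u(t,\cdot))$ vanishes at each $y\notin\Sigma$. Complex conjugation preserves $\Omega$ and $Y$ and exchanges $y$ with $-y$, so we may assume that $y>0$. By Lemma \ref{repr} and Fubini's theorem,
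\begin{equation}\label{kH}
\pair kH=\int_I\ell(x)\pair k{\Theta_xg}\,d\nu(x).
\end{equation}

Let $r=1$. If $y>y_0$, Lemma \ref{aver} with $V_x=V=1$ shows that $g$ vanishes at $y$, and the claim follows from \eqref{kH}. If $y<y_0$, then $\Theta g$ is dominated by Lemma \ref{repr}, and the claim follows from Lemma \ref{modul} with $F=0$.

In case (D2) put
\[
h^+=\frac{M^-g_1-g_2}{M^--M^+},\qquad h^-=\frac{g_2-M^+g_1}{M^--M^+}.
\]
Then
\begin{equation}\label{dec}
\Theta_xg=\psi_x^+h^++\psi_x^-h^-=\theta_x\,(g_2-M_xg_1).
\end{equation}
If $y>y^+$, we apply Lemma \ref{aver} to $\theta$ on $[x_1,\beta[$, with $V_x=(-M_x,1)$ and $V=(-M^+,1)$. Hypothesis (b) holds by the choice of $M^+$, so $h^-$ vanishes at $y$. In the same way, $h^+$ vanishes at $y$ if $y>y^-$.

If $y<y_*^+$, then $y^+=0$, so $h^-$ vanishes at $y$. By \eqref{dec}, Lemma \ref{aver} now applies to the field $\psi^+$ of sign $-1$ on $I^+$, with $V_xg=Vg=h^+$. So $h^+$ vanishes at $y$ as well. We have shown that $h^+$ vanishes at $y$ unless $y\in\J^+$. Symmetrically, $h^-$ vanishes at $y$ unless $y\in\J^-$.

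By \eqref{kH}, \eqref{dec} and symmetry, it remains to prove that for $y\in\J^+$ there is $a>0$ such that, almost surely,
\begin{equation}\label{goal}
\int_I\ell(x)\pair k{\psi_x^+h^+}\,d\nu(x)=0\qquad(k\in\K_{y,a}).
\end{equation}

First, $\psi^+h^+$ is dominated on $I^+$ and on $I^-$. If $h^-$ vanishes at $y$, this is Lemma \ref{repr}. Otherwise $y\in\J^-$, so that $y<\min(y^+,y^-)$. We apply Lemma \ref{zeros}(c) on $I^+$ to $\psi^+$ when $\re z\geq0$, and to $\theta$, together with \eqref{comp}, when $\re z\leq0$. It follows that, for small $\delta$,
\[
\sup_{|z-iy|\leq\delta}|\psi^+(\cdot,z)|\in L^p(I^+,\nu).
\]
By \eqref{Vg}, $\psi^+h^+$ is dominated on $I^+$. In the same way $\psi^-h^-$ is dominated on $I^-$. Hence so is $\psi^+h^+=\Theta g-\psi^-h^-$.

Next let
\[
F^\pm(z)=\int_{I^\pm}\ell(x)\psi^+(x,z)\,d\nu(x).
\]
By Lemma \ref{zeros}(c), for small $\delta$ the function $F^\pm$ is continuous on the half-disc $\{|z-iy|\leq\delta,\ \pm\re z\geq0\}$ and holomorphic in its interior. On the common diameter $F^+=-F^-$, because $\ell$ annihilates $Y$. By Morera's theorem, $F^+$ and $-F^-$ are restrictions of one function $F$, holomorphic near $iy$. Lemma \ref{modul} shows that the integrals in \eqref{goal} over $I^+$ and over $I^-$ are $\pair k{Fh^+}$ and $-\pair k{Fh^+}$. This proves \eqref{goal} and the claim.

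\subsection*{Step 3: $Y=X$}
Let $\ell$ annihilate $Y$, and let $\mathcal T$ be the span of the functions $e^{iy\tau}$, $y\in\Sigma$, on $[0,1]$. Let $f\in X$. By Step 2 and Lemmas \ref{finite} and \ref{corr}, the function $\tau\mapsto\ell(T_\tau R^2f)$ is at distance zero from $\mathcal T$ in $L^\infty(0,1)$. Since $\mathcal T$ is finite-dimensional and $R^2$ has dense range, there are $\ell_y\in X'$ such that
\[
\ell(T_\tau f)=\sum_{y\in\Sigma}\ell_y(f)e^{iy\tau}\qquad(f\in X,\ 0\leq\tau\leq1).
\]
The semigroup law gives $\ell_y\circ T_t=e^{iyt}\ell_y$ for $t\leq1/2$, and hence for all $t$. As $A'$ has no imaginary eigenvalue, every $\ell_y$ is zero. So $\ell=0$ and $Y=X$. This proves (vi).

\subsection*{Step 4: the criterion}
Let $\Psi$ be one of $\Theta,\psi^+,\psi^-$, and let $y$ belong to the corresponding interval $\J,\J^+,\J^-$. Apply Lemma \ref{zeros}(a) with a small $\eps$, separately on $I^+$ and $I^-$ in case (D2). We get $\delta>0$, a function $m$ and $U_2\in X$ such that
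\[
|e^{-m(x)z}\Psi(x,z)|\leq U_2(x)\qquad(|z-iy|\leq\delta).
\]
In particular $y'\mapsto\Psi(\cdot,iy')\in X$ is continuous near $y$. For a smooth function $\kappa$ supported in $[y-\delta/2,y+\delta/2]$ put
\[
v(t)=\int\kappa(y')e^{iy't}\Psi(\cdot,iy')\,dy'\qquad(t\in\R).
\]
Then $T_\tau v(t)=v(t+\tau)$. Cauchy's estimates and two integrations by parts give
\[
|v(t)(x)|\leq\frac{CU_2(x)}{1+(t+m(x))^2}.
\]
Thus $x\mapsto\int_\R|v(t)(x)|\,dt$ belongs to $X$. By Fubini's theorem $v$ is Pettis integrable on $\R$, its integral over a measurable set $E$ being $x\mapsto\int_Ev(t)(x)\,dt$.

Let $\mathcal V$ be the linear span of all these functions $v$ and of their conjugates, and let $X_0=\{v(0):v\in\mathcal V\}$. Letting $\kappa$ run through an approximate identity, we see that the closure of $X_0$ contains $Y=X$. For each $f\in X_0$ choose $v\in\mathcal V$ with $v(0)=f$, and set $S_tf=v(-t)$. The hypotheses of Proposition \ref{crit} are satisfied. This proves (i). \qed

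\section{Birth-and-death, heat and Ornstein-Uhlenbeck semigroups}\label{s:ex}

Steps 3 and 4 show that the conditions of Theorem \ref{main} are also equivalent to $Y=X$. For $r=1$ this reads as follows.

\begin{corollary}\label{cor}
In the cases {\rm (T)}, {\rm (B)} and {\rm (D1)}, the semigroup is frequently hypercyclic, or chaotic, if and only if $y_0>0$ and the functions $\Theta(\cdot,iy)$, $0<|y|<y_0$, span a dense subspace of $X$. In particular, a frequently hypercyclic birth-and-death semigroup satisfies, for some $y>0$,
\[
\sum_n\frac{|\det(iy-L_n)|^p}{(q_0\cdots q_{n-1})^p}\,\rho_n<\infty.
\]
\end{corollary}

For the translation semigroup, $\Theta(x,iy)=e^{iy(x-o)}$, and we recover the condition $\int\rho<\infty$ of \cite{MM}. In the following examples the conditions are equally explicit.

\begin{example}
Consider (B) with constant coefficients $b,c,q$, and let $\rho_{n+1}/\rho_n$ be bounded above and away from zero. Let $\varrho$ be the largest modulus of a root of $q\zeta^2+c\zeta+b$. \emph{The semigroup is frequently hypercyclic if and only if}
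\[
\varrho<\varrho_1:=\big(\limsup_n\rho_n^{1/n}\big)^{-1/p}.
\]
Indeed, if $\zeta_\pm(z)$ are the roots of $q\zeta^2+(c-z)\zeta+b$, with $|\zeta_+|\geq|\zeta_-|$, then
\[
\Theta(n,z)=\frac{\zeta_+^{n+1}-\zeta_-^{n+1}}{\zeta_+-\zeta_-}.
\]
The level curves of $|\zeta_+|$ are nested ellipses centred at $c$, with one axis on $\R$. So for $y>0$ we have $|\zeta_+(iy)|>\max(\varrho,|\zeta_-(iy)|)$, and $y_0>0$ forces $\varrho<\varrho_1$.

Conversely, let $\varrho<\varrho_1$. Then $z\mapsto\Theta(\cdot,z)\in X$ is holomorphic in the connected set $\{|\zeta_+|<\varrho_1\}$, which contains $0$. If $\ell$ annihilates $Y$, it follows that
\[
\sum_n\ell(n)\rho_n\big(\zeta^{n+1}-(b/(q\zeta))^{n+1}\big)=0\qquad\big(\sqrt{b/q}<|\zeta|<\varrho_1\big).
\]
Hence $\ell=0$. For $\rho=1$ the condition is $b<q$ and $|c|<b+q$, as in \cite{BMo}.
\end{example}

\begin{example}\label{heat}
Let $Lf=f''+bf'+cf$ on $\R$, with constant $b,c$, and let $\rho(x)\leq Ce^{C|x-x'|}\rho(x')$ for all $x,x'$. The Gauss--Weierstrass formula defines a $C_0$-semigroup on $X$. Its generator is $A$, because $\lambda-A$ is injective for large $\lambda$. \emph{The semigroup is frequently hypercyclic if and only if, for all $\gamma$ in some non-empty open interval,}
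\[
\int_\R e^{p\gamma x}\rho(x)\,dx<\infty\qquad\text{\emph{and}}\qquad\gamma^2+b\gamma+c>0.
\]
For $y\neq0$ the two roots of $\zeta^2+b\zeta+c=iy$ have different real parts. So if a solution of $Lf=iyf$ lies in $X$, then so does each exponential occurring in it. A number $\gamma$ is the real part of such a root exactly when $\gamma\neq-b/2$ and $\gamma^2+b\gamma+c>0$, and then $\gamma$ determines $|y|$. The set $\{\gamma:e^{\gamma x}\in X\}$ is convex. Hence, if there is no interval as above, $A$ has only finitely many imaginary eigenvalues, and (vi) fails.

If there is such an interval, then $\zeta\mapsto e^{\zeta x}\in X$ is holomorphic in a strip, and it gives imaginary eigenvalues along an arc. By the uniqueness theorem for Fourier transforms, the eigenvectors along any subarc span a dense subspace. An eigenvector of $A'$ would annihilate those along some subarc, so (vi) holds.

In particular, the heat semigroup is frequently hypercyclic if and only if the two-sided Laplace transform of $\rho$ converges at two different real points.
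\end{example}

\begin{example}
Let $Lf=f''+xf'+cf$ on $\R$, with constant $c$. Suppose that $\rho$ and $1/\rho$ are polynomially bounded and that $A$ is a generator. \emph{The semigroup is frequently hypercyclic if and only if $X\not\subseteq L^1(\R)$ and $|x|^{-pc}\rho(x)$ is integrable near $+\infty$ or near $-\infty$.}

For non-real $z$, a basis of solutions of $Lf=zf$ is $f_z(x)$, $f_z(-x)$, where $f_z(x)=e^{-x^2/4}D_{c-1-z}(x)$ and $D$ denotes the parabolic cylinder function. Locally uniformly in $z\in\C$, the function $f_z$ has Gaussian decay at $+\infty$ and is $O(|x|^{\re z-c})$ at $-\infty$. For non-real $z$ it is asymptotic at $-\infty$ to a non-zero multiple of $|x|^{z-c}$ \cite[\S12.9]{NIST}. So the integrability condition is needed for $A$ to have a non-zero imaginary eigenvalue.

Suppose that $X\subseteq L^1(\R)$ and $f\in D(A)$. Then $(f'+xf)'=Lf-(c-1)f$ is integrable, and the limits of $f'+xf$ at $\pm\infty$ vanish because $f\in L^1(\R)$. Hence $f\mapsto\int f$ is an eigenvector of $A'$, and the semigroup is not hypercyclic.

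Conversely, assume both conditions, say with integrability near $-\infty$. Then $z\mapsto f_z\in X$ is continuous for $\re z\leq0$ and holomorphic for $\re z<0$. If $\ell$ annihilates $f_{iy}$ for all $y$ in an interval, it annihilates every $f_z$ with $\re z\leq0$. For $z=c-1-n$ with $n$ large, these are the products of $e^{-x^2/2}$ with the Hermite polynomials of degree $n$. So $\ell\rho$ is a polynomial, and it is zero because $X\not\subseteq L^1(\R)$. As in Example \ref{heat}, (vi) follows.

After a change of scale, the case $\rho=1$, $p=2$ shows that the sufficient condition $c>b/2$, obtained in \cite{CM,MP} for $f''+bxf'+cf$ with $b>0$, is also necessary.
\end{example}

\section{Appendix}

We state here the results on entire functions used above. The only deep one is the multiplier theorem of Beurling and Malliavin \cite{BM}. We use it in the following form (see also \cite{MNH}).

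\begin{theorem}\label{BM}
Let $\Lambda:\R\to[0,\infty[$ be a Lipschitz function such that $\int_\R\Lambda(t)(1+t^2)^{-1}dt<\infty$. For every $\eps>0$ there is a non-zero entire function $f$ of exponential type at most $\eps$ such that $|f|\leq e^{-\Lambda}$ on $\R$.
\end{theorem}

The remaining facts are classical; see \cite{L}. If $f$ is entire, of exponential type at most $\eps$ and bounded on $\R$, then for non-real $\zeta$
\begin{equation}\label{poisson}
\log|f(\zeta)|\leq\eps|\im\zeta|+\frac1\pi\int_\R\frac{|\im\zeta|}{|t-\zeta|^2}\log|f(t)|\,dt.
\end{equation}
In particular, a function of exponential type zero which is bounded on $\R$ is constant. By Jensen's formula, a non-zero function of type zero has $o(n)$ zeros in the disc of radius $n$.

Finally, if $f_1$ and $f_2$ have type at most $a$ and $f=f_1/f_2$ is entire, then $f$ has type at most $12a$. This follows from the inequalities
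\[
T(t,f)\leq T(t,f_1)+T(t,f_2)+O(1),\qquad\log\max_{|\zeta|=t}|f(\zeta)|\leq3T(2t,f),
\]
where $T$ is the Nevanlinna characteristic.

\begin{thebibliography}{99}

\bibitem{AP} J. Aroza and A. Peris, \emph{Chaotic behaviour of birth-and-death models with proliferation}, J. Difference Equ. Appl. 18 (2012), 647--655.

\bibitem{BaGr} C. Badea and S. Grivaux, \emph{Unimodular eigenvalues, uniformly distributed sequences and linear dynamics}, Adv. Math. 211 (2007), 766--793.

\bibitem{BL} J. Banasiak and M. Lachowicz, \emph{Topological chaos for birth-and-death-type models with proliferation}, Math. Models Methods Appl. Sci. 12 (2002), 755--775.

\bibitem{BMo} J. Banasiak and M. Moszy\'nski, \emph{Dynamics of birth-and-death processes with proliferation -- stability and chaos}, Discrete Contin. Dyn. Syst. 29 (2011), 67--79.

\bibitem{BG} F. Bayart and S. Grivaux, \emph{Frequently hypercyclic operators}, Trans. Amer. Math. Soc. 358 (2006), 5083--5117.

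\bibitem{BG2} F. Bayart and S. Grivaux, \emph{Invariant Gaussian measures for operators on Banach spaces and linear dynamics}, Proc. London Math. Soc. 94 (2007), 181--210.

\bibitem{BR} F. Bayart and I. Z. Ruzsa, \emph{Difference sets and frequently hypercyclic weighted shifts}, Ergodic Theory Dynam. Systems 35 (2015), 691--709.

\bibitem{BM} A. Beurling and P. Malliavin, \emph{On Fourier transforms of measures with compact support}, Acta Math. 107 (1962), 291--309.

\bibitem{BGE} A. Bonilla and K.-G. Grosse-Erdmann, \emph{Frequently hypercyclic operators and vectors}, Ergodic Theory Dynam. Systems 27 (2007), 383--404; erratum, ibid. 29 (2009), 1993--1994.

\bibitem{BSW} A. Borichev, M. Sodin and B. Weiss, \emph{Spectra of stationary processes on $\Z$}, arXiv:1701.03407.

\bibitem{CL} E. A. Coddington and N. Levinson, \emph{Theory of Ordinary Differential Equations}, McGraw-Hill, 1955.

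\bibitem{CLMP} J. A. Conejero, C. Lizama, M. Murillo-Arcila and A. Peris, \emph{Linear dynamics of semigroups generated by differential operators}, Open Math. 15 (2017), 745--767.

\bibitem{CM} J. A. Conejero and E. M. Mangino, \emph{Hypercyclic semigroups generated by Ornstein-Uhlenbeck operators}, Mediterr. J. Math. 7 (2010), 101--109.

\bibitem{CMP} J. A. Conejero, V. M\"uller and A. Peris, \emph{Hypercyclic behaviour of operators in a hypercyclic $C_0$-semigroup}, J. Funct. Anal. 244 (2007), 342--348.

\bibitem{DSW} W. Desch, W. Schappacher and G. F. Webb, \emph{Hypercyclic and chaotic semigroups of linear operators}, Ergodic Theory Dynam. Systems 17 (1997), 793--819.

\bibitem{EN} A. Eremenko and D. Novikov, \emph{Oscillation of Fourier integrals with a spectral gap}, J. Math. Pures Appl. 83 (2004), 313--365.

\bibitem{GL} S. Grivaux and A. L\'opez-Mart\'inez, \emph{Recurrence properties for linear dynamical systems: an approach via invariant measures}, J. Math. Pures Appl. 169 (2023), 155--188.

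\bibitem{GM} S. Grivaux and \'E. Matheron, \emph{Invariant measures for frequently hypercyclic operators}, Adv. Math. 265 (2014), 371--427.

\bibitem{K} T. Kalmes, \emph{A remark on the frequent hypercyclicity criterion for weighted composition semigroups and an application to the linear von Foerster-Lasota equation}, arXiv:1410.7697.

\bibitem{L} B. Ya. Levin, \emph{Lectures on Entire Functions}, Amer. Math. Soc., 1996.

\bibitem{MM} E. M. Mangino and M. Murillo-Arcila, \emph{Frequently hypercyclic translation semigroups}, Studia Math. 227 (2015), 219--238.

\bibitem{MP} E. M. Mangino and A. Peris, \emph{Frequently hypercyclic semigroups}, Studia Math. 202 (2011), 227--242.

\bibitem{MNH} J. Mashreghi, F. Nazarov and V. Havin, \emph{Beurling--Malliavin multiplier theorem: the seventh proof}, St. Petersburg Math. J. 17 (2006), 699--744.

\bibitem{Me} Q. Menet, \emph{Linear chaos and frequent hypercyclicity}, Trans. Amer. Math. Soc. 369 (2017), 4977--4994.

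\bibitem{MuP} M. Murillo-Arcila and A. Peris, \emph{Strong mixing measures for $C_0$-semigroups}, Rev. R. Acad. Cienc. Exactas F\'is. Nat. Ser. A Mat. 109 (2015), 101--115.

\bibitem{NIST} F. W. J. Olver et al. (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge Univ. Press, 2010.

\bibitem{Sh} S. Shkarin, \emph{On the spectrum of frequently hypercyclic operators}, Proc. Amer. Math. Soc. 137 (2009), 123--134.

\bibitem{V} \'A. Vargas-Moreno, \emph{A systematic approach to chaos in PDEs and their semidiscretizations}, arXiv:2609.31126.

\bibitem{Z} G. Zhao, \emph{Stochastic operator algebras: intrinsic cumulant geometry}, arXiv:2606.29292.

\end{thebibliography}

\end{document}
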